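\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\baselineskip=16pt

\title[Reductive reductions of stable bundles]{Reductive reductions
of stable principal bundles and the Bochner identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Biswas says that the Einstein--Hermitian connection of a
stable principal bundle on a compact K\"ahler manifold preserves every
holomorphic reduction to a reductive subgroup, connected or not. We give
a short proof, which consists of applying the Bochner identity to an
irreducible representation and to its dual. It uses only the given
connection, and so it covers polystable bundles as well. The description
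of the minimal reductive reductions by holonomy follows.
\end{abstract}

\maketitle

\section{Introduction}

Balaji and Koll\'ar attached an algebraic holonomy group to a stable
vector bundle on a projective variety \cite{BK}. For the tangent bundle
of a simply connected K\"ahler--Einstein variety, they asked whether this
group is the complexified Riemannian holonomy group. Biswas answered the
question by means of a theorem on reductions of principal bundles
\cite{Bi2}, \cite{Bi3}. Our purpose is to give a simpler proof of that
theorem.

Throughout, $(M,\omega)$ is a compact connected K\"ahler manifold, and
$G$ is a connected reductive complex linear algebraic group. Every
stable, or more generally polystable, principal $G$--bundle on $M$ has
exactly one Einstein--Hermitian connection \cite{RS},
\cite[Theorem 0.1]{AB}. By a \textit{reductive reduction} of a
holomorphic principal $G$--bundle $E_G$ we mean a holomorphic reduction
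of structure group $E_H\subset E_G$ to a reductive algebraic subgroup
$H\subset G$. The group $H$ may be disconnected.

We prove the following (Theorem \ref{main}). Its stable case is the main
theorem of \cite{Bi2}.

\begin{theorem}\label{i1}
Suppose that $E_G$ is stable or polystable. For every reductive reduction
$E_H\subset E_G$, the Einstein--Hermitian connection of $E_G$ comes from
a connection on $E_H$.
\end{theorem}

The proofs in \cite{Bi2} and \cite{Bi3} construct a second connection.
One passes to a finite cover to make $H$ connected, and shows there that
the reduced bundle is polystable by embedding its adjoint bundle in a
sum of tensor bundles. One then solves the Einstein--Hermitian equation
on it, descends the solution to $M$, and checks that the result is
unitary. Finally, the simplicity of stable bundles and the uniqueness
theorem identify the new connection with the original one.

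None of these steps is needed below. We look at the holomorphic sections
that $H$--invariant vectors define in the bundles associated to $E_G$.
The idea of reducing a connection by showing that a defining tensor is
parallel is well known when the mean curvature is zero. It is used for
flat unitary connections in \cite{Bi1}. The closest argument known to us
is in \cite[Section 3]{BD}, where an ${\rm SL}(2,\mathbb C)$--structure
on a Ricci--flat manifold is described by tensors, to which the Bochner
principle is applied. See also \cite{BP} for a comparison of the two
holonomy groups for ${\rm SL}(r,\mathbb C)$--bundles.

In Theorem \ref{i1} the mean curvature need not be zero, and then a
reduction defined by a holomorphic tensor need not be parallel (Remark
\ref{example}). The observation that removes this difficulty is the
following. If an irreducible $G$--module has a nonzero $H$--invariant
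vector, then so does its dual. The two associated bundles have opposite
Einstein constants, and the Bochner identity shows that neither constant
is negative. So both are zero. The other ingredients, namely the Bochner
identity and the separation of cosets by invariant functions, are
classical, and we include their short proofs.

Call a reductive reduction $E_H$ \textit{minimal} if it has no
holomorphic reduction to a proper reductive subgroup of $H$. For
$z\in E_G$, let $G_z\subset G$ be the Zariski closure of the holonomy
group at $z$ of the Einstein--Hermitian connection. Let $E^z\subset E_G$
be the $G_z$--bundle generated by the parallel translates of $z$. As in
\cite{Bi2}, Theorem \ref{i1} determines the minimal reductions (see
Theorem \ref{minimal}):

\begin{theorem}\label{i2}
The minimal reductive reductions of a polystable bundle $E_G$ are exactly
the pairs $(G_z,E^z)$, where $z$ runs over any one fiber of $E_G$.
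\end{theorem}

In particular, they are all translates of one another, and they have the
same adjoint bundle inside ${\rm Ad}(E_G)$ (Corollary \ref{adjoint}). For
stable vector bundles in the projective setting, the existence of a
smallest reductive structure group goes back to Bogomolov \cite{Bo}.

\section{Invariant vectors and the Einstein--Hermitian connection}

All modules are finite dimensional and algebraic. We recall that a
complex linear algebraic group, connected or not, is reductive if and
only if it has a Zariski dense compact subgroup. Every module over such
a group is a direct sum of irreducible ones.

Put $n=\dim_{\mathbb C}M$, and write $\Lambda_\omega$ for contraction
with $\omega$. A connection $\nabla$ on a holomorphic principal
$G$--bundle $E_G$ is \textit{Einstein--Hermitian} if
\begin{itemize}
\item its horizontal subspaces are complex subspaces of the tangent
spaces of $E_G$,
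\item it is induced from a $C^\infty$ reduction $E_K\subset E_G$ to a
maximal compact subgroup $K\subset G$, and
\item its curvature satisfies
$\sqrt{-1}\,\Lambda_\omega{\mathcal K}(\nabla)=\theta$ for some element
$\theta$ of the Lie algebra of the center of $G$.
\end{itemize}
Fix such a connection.

Let $V$ be a $G$--module. We regard sections of the associated vector
bundle $E_G(V)$ as maps $s:E_G\longrightarrow V$ with
$s(zg)=g^{-1}s(z)$. The induced connection $D$ on $E_G(V)$ differentiates
$s$ in the horizontal directions. Thus $Ds=0$ if and only if $s$ is
constant along horizontal paths. A $K$--invariant inner product on $V$
gives a Hermitian metric on $E_G(V)$, whose Chern connection is $D$.

If $V$ is irreducible, then $\theta$ acts on it by a scalar $\lambda(V)$,
by Schur's lemma. The dual module is also irreducible, and
\begin{equation}\label{dual}
\lambda(V^*)\,=\,-\lambda(V)\, .
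\end{equation}
The next lemma is the Bochner identity that underlies Kobayashi's
vanishing theorem \cite[p.~52, Theorem (1.9)]{Ko}.

\begin{lemma}\label{bochner}
If $V$ is irreducible and $s$ is a holomorphic section of $E_G(V)$, then
\[
\int_M |Ds|^2\,\omega^n\,=\,\lambda(V)\int_M |s|^2\,\omega^n\, .
\]
\end{lemma}

\begin{proof}
Choose holomorphic coordinates in which
$\omega=\sqrt{-1}\sum_j dw_j\wedge d\overline{w}_j$ at a given point. At
that point the Einstein--Hermitian equation reads
$\sum_j[D_j,D_{\bar j}]=\lambda(V)$. Since $D_{\bar j}s=0$, we get
$\sum_jD_{\bar j}D_js=-\lambda(V)s$, and hence
\begin{equation}\label{pointwise}
\sqrt{-1}\,\Lambda_\omega\partial\overline{\partial}|s|^2
\,=\,\sum_j\partial_{\bar j}\langle D_js,s\rangle
\,=\,|Ds|^2-\lambda(V)|s|^2\, .
\end{equation}
The left side times $\omega^n$ is the exact form
$n\sqrt{-1}\,\partial\overline{\partial}|s|^2\wedge\omega^{n-1}$, whose
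integral is zero.
\end{proof}

\begin{definition}
The connection $\nabla$ \textit{preserves} a reduction $E_H\subset E_G$
if every horizontal path that starts in $E_H$ ends in $E_H$.
\end{definition}

Equivalently, the horizontal subspaces at the points of $E_H$ are tangent
to $E_H$. They then form a connection on $E_H$ that induces $\nabla$. So
Theorem \ref{i1} is a consequence of the following statement.

\begin{theorem}\label{main}
An Einstein--Hermitian connection $\nabla$ on $E_G$ preserves every
reductive reduction $E_H\subset E_G$.
\end{theorem}

\begin{proof}
Fix a Zariski dense compact subgroup $C\subset H$. In any $G$--module, a
vector fixed by $C$ is fixed by $H$. Each $H$--invariant vector $v$ in a
$G$--module $V$ defines a holomorphic section $s_v$ of $E_G(V)$ by
\[
s_v(zg)\,=\,g^{-1}v\, ,\qquad z\in E_H\, ,\quad g\in G\, .
\]

We claim that $Ds_v=0$. Decompose $V$ into irreducible $G$--modules. The
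components of $v$ are $H$--invariant, so we may assume that $V$ is
irreducible and $v\neq0$. For a $C$--invariant inner product $(\ ,\ )$ on
$V$, the functional $v^*=(\,\cdot\,,v)\in V^*$ is nonzero and fixed by
$C$, hence by $H$. Lemma \ref{bochner}, applied to the nonzero sections
$s_v$ and $s_{v^*}$, gives $\lambda(V)\geq0$ and $\lambda(V^*)\geq0$. By
\eqref{dual} we have $\lambda(V)=0$, and now the lemma gives $Ds_v=0$.

Take a horizontal path starting at $z\in E_H$. Write its end point as
$z'g$, with $z'\in E_H$ and $g\in G$. By the claim,
\begin{equation}\label{fixed}
v\,=\,s_v(z)\,=\,s_v(z'g)\,=\,g^{-1}v
\end{equation}
for every $H$--invariant vector $v$ in every $G$--module.

Suppose that $g\notin H$. Then $H$ and $gH$ are disjoint closed
subvarieties of the affine variety $G$. So some regular function $f$ on
$G$ equals $0$ on $H$ and $1$ on $gH$. The right translates of $f$ span a
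finite dimensional $G$--module, for the action $(a\cdot f)(x)=f(xa)$.
This module contains the average
\[
v(x)\,=\,\int_C f(xc)\,dc
\]
with respect to the Haar probability measure of $C$. The vector $v$ is
fixed by $C$, hence by $H$. But $v(e)=0$, whereas
$(g\cdot v)(e)=v(g)=1$. This contradicts \eqref{fixed}. Therefore
$g\in H$, and the path ends in $E_H$.
\end{proof}

The last paragraph of the proof is the usual argument by which invariant
functions separate disjoint closed invariant sets; compare
\cite[Chapter 1, \S2]{MFK}.

\begin{remark}\label{example}
The invariant vector in the dual module is essential. Let $M$ be a curve
of genus at least two, and let $W$ be a stable vector bundle on $M$ of
rank two, of positive degree large enough that $W$ is globally generated.
A general holomorphic section $s$ of $W$ has no zeros. It defines a
reduction of the frame bundle to the stabilizer in
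${\rm GL}(2,\mathbb C)$ of a nonzero vector of $\mathbb C^2$. Since
$\deg W>0$, we have $\lambda(\mathbb C^2)>0$. So $Ds\neq0$ by Lemma
\ref{bochner}, and the reduction is not preserved. This stabilizer is not
reductive, and it fixes no nonzero element of $(\mathbb C^2)^*$.
\end{remark}

\begin{remark}
Theorem \ref{main} remains true if $\omega$ is any Hermitian metric on
the compact connected complex manifold $M$. Indeed, \eqref{pointwise}
does not use $d\omega=0$, and it shows that $\lambda(V)$ is real when
$s\neq0$. If $\lambda(V)\leq0$, then Hopf's maximum principle applied to
\eqref{pointwise} shows that $|s|^2$ is constant. It follows that $Ds=0$
and $\lambda(V)s=0$. These are the only consequences of Lemma
\ref{bochner} that were used.
\end{remark}

\section{Minimal reductions and holonomy}

The deductions in this section follow \cite[Section 3]{Bi2}. As before,
$\nabla$ is an Einstein--Hermitian connection on $E_G$.

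For $z\in E_G$, let $S_z$ be the set of end points of the piecewise
smooth horizontal paths that start at $z$. The holonomy group at $z$ is
\[
\Gamma_z\,=\,\{g\in G\,\mid\,zg\in S_z\}\, .
\]
Let $G_z$ be its Zariski closure, and put $E^z=S_zG_z$. Right translation
takes horizontal paths to horizontal paths, so
\begin{equation}\label{translate}
G_{zg}\,=\,g^{-1}G_zg\, ,\qquad E^{zg}\,=\,E^zg\, ,\qquad g\in G\, .
\end{equation}
If $z\in E_K$, then $\Gamma_z\subset K$, and the topological closure of
$\Gamma_z$ is a Zariski dense compact subgroup of $G_z$. In view of
\eqref{translate}, the group $G_z$ is therefore reductive for every $z$.

The set $S_z$ meets each fiber of $E_G$ in a single $\Gamma_z$--orbit.
Parallel transport along the radii of coordinate balls gives smooth local
sections of $E_G$ with values in $S_z$. Hence $E^z$ is a $C^\infty$
reduction to $G_z$, and by construction $\nabla$ preserves it. Each
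tangent space of $E^z$ is the sum of a horizontal subspace and the
tangent space to a $G_z$--orbit. Both are complex subspaces, so $E^z$ is
a holomorphic reduction.

\begin{theorem}\label{minimal}
If $E_H$ is a reductive reduction of $E_G$ and $z\in E_H$, then
$G_z\subset H$ and $E^z\subset E_H$. The reduction $E_H$ is minimal if
and only if $(H,E_H)=(G_z,E^z)$.
\end{theorem}

\begin{proof}
Theorem \ref{main} gives $S_z\subset E_H$, so $\Gamma_z\subset H$. As $H$
is Zariski closed, we get $G_z\subset H$, and then $E^z\subset E_H$. If
$E_H$ is minimal, both inclusions are equalities, because $E^z$ is a
reductive reduction.

Conversely, let $E_L\subset E^z$ be a holomorphic reduction to a
reductive subgroup $L\subset G_z$. It contains a point $zg$ with
$g\in G_z$. The first assertion and \eqref{translate} give
$G_z=G_{zg}\subset L$. Hence $E^z$ is minimal.
\end{proof}

Since a reduction meets every fiber of $E_G$, this proves Theorem
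\ref{i2}.

Let ${\rm Ad}(E_G)$ be the bundle of groups whose fiber over $x\in M$
consists of the $G$--equivariant automorphisms of $(E_G)_x$. For a
holomorphic reduction $E_H$, the automorphisms that map $(E_H)_x$ to
itself form the holomorphic subbundle of groups
${\rm Ad}(E_H)\subset{\rm Ad}(E_G)$.

\begin{corollary}\label{adjoint}
Let $E_H$ and $E_{H'}$ be minimal reductive reductions of a polystable
bundle $E_G$. Then $H'=g^{-1}Hg$ and $E_{H'}=E_Hg$ for some $g\in G$.
Moreover, ${\rm Ad}(E_H)={\rm Ad}(E_{H'})$ inside ${\rm Ad}(E_G)$.
\end{corollary}

\begin{proof}
Choose points $z\in E_H$ and $zg\in E_{H'}$ in the same fiber of $E_G$.
The first assertion follows from Theorem \ref{minimal} and
\eqref{translate}. The second holds because a $G$--equivariant
automorphism of $(E_G)_x$ preserves $(E_H)_x$ if and only if it preserves
$(E_H)_xg$.
\end{proof}

\end{document}
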